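\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Regularity and shape of the solutions of\\ the Gauss image problem for pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}
\newcommand{\inn}{{\rm int}\,}
\newcommand{\rel}{{\rm relint}\,}
\newcommand{\cl}{{\rm cl}\,}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Co}{{C^\circ}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We solve the Gauss image problem for pseudo-cones for measures on the closed spherical domains, prove uniqueness, and describe the solution when the densities are bounded away from zero and infinity. For every cone, the radial Gauss map is then a homeomorphism whose boundary values depend only on the cone. For continuous densities, the order of growth of the radial function is given in almost every boundary direction by a formula involving the Gauss curvature of the cone. For a polyhedral cone in $\R^n$, the solution meets precisely the faces of dimension greater than $n/2$, and its growth at a face of dimension $n/2$ is determined by two Monge--Amp\`ere eigenvalues.
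\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$ ($n\ge2$) be a pointed closed convex cone with interior points, and let $\Co=\{y:\langle x,y\rangle\le0\ \forall x\in C\}$. Put
$$\Omega_C=\Sn\cap\inn C,\qquad \Omega_\Co=\Sn\cap\inn\Co.$$
A {\em $C$-pseudo-cone} is a nonempty closed convex set $K$ with $o\notin K$ and $K+C=K\subset C$. Its radial function,
$$\rho_K(x)=\inf\{r>0:rx\in K\},\qquad x\in C\setminus\{o\},$$
is finite in $\inn C$ and may be infinite on $\partial C$. For $\eta\subseteq\cl\Omega_C$, let ${\boldsymbol\alpha}_K(\eta)$ consist of the outer unit normal vectors of $K$ at the points $\rho_K(v)v$ with $v\in\eta$ and $\rho_K(v)<\infty$. If $v\in\Omega_C$ has only one such vector, we call it $\alpha_K(v)$; this is the radial Gauss map. Given measures $\lambda$ on $\cl\Omega_\Co$ and $\mu$ on $\cl\Omega_C$, the {\em Gauss image problem} is to find $K$ with
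$$\lambda(K,\eta):=\lambda({\boldsymbol\alpha}_K(\eta))=\mu(\eta)\quad\mbox{for all Borel sets }\eta.$$

For convex bodies, this problem is due to B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ20}. It contains Aleksandrov's integral curvature problem \cite{Ale42}, which Oliker \cite{Oli07} and Bertrand \cite{Ber16} related to mass transport. For pseudo-cones, Li, Ye and Zhu \cite{LYZ24} treated the case where $\lambda$ is Lebesgue measure and $\mu$ has compact support in $\Omega_C$. Schneider \cite{Sch24} proved existence for finite measures $\mu$ on $\Omega_C$ (a second proof is in \cite{Sch25b}) and left open the case of measures on $\cl\Omega_C$. He obtained uniqueness among those pseudo-cones which have all their normal vectors in $\Omega_\Co$. We first remove both restrictions.

\begin{theorem}\label{T1}
Let $\lambda$ be a non-zero finite Borel measure on $\cl\Omega_\Co$ which vanishes on Borel sets of Hausdorff dimension at most $n-2$, and let $\mu$ be a Borel measure on $\cl\Omega_C$. A $C$-pseudo-cone $K$ with $\lambda(K,\cdot)=\mu$ exists if and only if $\lambda$ and $\mu$ have the same total mass. If $\lambda$ is positive on nonempty open sets, then $K$ is unique up to a dilatation.
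\end{theorem}

Our main purpose is to find out what this pseudo-cone looks like. Is it smooth? Does it meet $\partial C$, and if not, how does it approach $\partial C$? We use the following assumptions, where $\sigma$ is spherical Lebesgue measure.

\medskip\noindent
(A) {\em The measures $\mu=p\,\sigma$ and $\lambda=q\,\sigma$ have the same total mass, and $p,q$ lie between two positive constants.}

\smallskip\noindent
(B) {\em In addition, $p$ and $q$ are continuous on $\cl\Omega_C$ and $\cl\Omega_\Co$, respectively.}

\medskip\noindent
In the remaining theorems, $K$ is the solution given by Theorem \ref{T1}. We extend $p$ and $q$ as homogeneous functions of degree $-n$, and we fix a unit vector $e\in\inn C\cap(-\inn\Co)$. The normal bundle of the cone is
$$N(C)=\{(v,u)\in\cl\Omega_C\times\cl\Omega_\Co:\langle v,u\rangle=0\}.$$
Schneider \cite{Sch25a} identified $\log|\langle v,u\rangle|$ as the cost function of the problem. It equals $-\infty$ on $N(C)$, so that the regularity theory for smooth costs (see, e.g., \cite{FKM13}) does not apply directly. The next theorem requires neither smoothness nor strict convexity of $C$.

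\begin{theorem}\label{T2}
Assume {\rm (A)}.

\noindent{\rm (a)} The hypersurface $\partial K\cap\inn C$ is strictly convex and of class $C^1$, and $\alpha_K$ is a homeomorphism of $\Omega_C$ onto $\Omega_\Co$. Every supporting hyperplane of $K$ at a point of $\partial C$ passes through $o$.

\noindent{\rm (b)} The closure of the graph of $\alpha_K$ is the union of this graph and $N(C)$.

\noindent{\rm (c)} The map $\alpha_K$ is locally H\"older continuous. If $p,q$ are locally of class $C^{k,\theta}$ in $\Omega_C,\Omega_\Co$ $(k\ge0$, $0<\theta<1)$, then $\rho_K$ is locally of class $C^{k+2,\theta}$ in $\Omega_C$, and $\alpha_K$ is a diffeomorphism.
\end{theorem}

Thus $\alpha_K$ extends to a homeomorphism of the closures if and only if $\Omega_C$ is smooth and strictly convex. The boundary map is then the Gauss map of $C$, whatever the measures are.

For $v\in\partial\Omega_C$ and $0<t\le1$, put
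$$\Theta(v,t)=t^{-n}\,\sigma(\{u\in\Omega_\Co:|\langle u,v\rangle|\le t\})^2.$$
This may be regarded as the curvature of $C$ at $v$ on the scale $t$.

\begin{theorem}\label{T3}
Assume {\rm (A)}. There are constants $c_1,c_2>0$ such that, for all $v\in\partial\Omega_C$ and $0<t\le1$,
$$c_1\int_t^1\min\{1,\Theta(v,s)\}\,\frac{\D s}{s}\le\rho_K(v+te)^n\le c_2\exp\Big(c_2\int_t^1\Theta(v,s)^{1/(2n)}\,\frac{\D s}{s}\Big).$$
In particular, $K$ meets the ray through $v$ if the second integral converges for $t\to0$, and it misses this ray if the first one diverges.
\end{theorem}

The two conditions are not complementary for every cone, but they are whenever $\Theta(v,t)$ is comparable to a power of $t$.

Next we determine the exact order of growth. A point $v\in\partial\Omega_C$ is {\em normal} if $C$ has a unique outer unit normal vector $u$ at $v$ and, in the hyperplane $\langle\cdot,v\rangle=1$, the boundary of $C$ consists near $v$ of the points
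$$v+\xi-su,\qquad \xi\in\{u,v\}^\perp,\qquad s=\tfrac12\langle A\xi,\xi\rangle+o(\|\xi\|^2),$$
with a symmetric $A$. Then $\kappa(v)=\det A$ is the Gauss curvature of $\partial\Omega_C$ at $v$ (with $\kappa=1$ if $n=2$). By Aleksandrov's theorem, almost all points of $\partial\Omega_C$ are normal.

\begin{theorem}\label{T4}
Assume {\rm (B)}. If $v\in\partial\Omega_C$ is a normal point and $u$ is the outer unit normal vector of $C$ at $v$, then
$$\lim_{t\to0}\frac{\log\rho_K(v+te)}{\log(1/t)}=\gamma(v):=\frac{\kappa(v)q(u)}{p(v)+\kappa(v)q(u)}.$$
\end{theorem}

The exponent varies along the boundary. As a consequence, even for a circular cone and analytic densities, $\alpha_K$ is in general not Lipschitz continuous (Corollary \ref{C1}). For the quadratic cost, in contrast, smooth positive densities on smooth uniformly convex domains give a transport map which is smooth up to the boundary \cite{Caf96,Urb97}.

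For polyhedral cones we can treat all boundary points. A face $F$ of $C$ has the conjugate face $\widehat F=\Co\cap F^\perp$, of dimension $n-\dim F$. Suppose that $n=2m\ge4$ and $\dim F=m$. Let $P$ be a bounded section of $F$ by a hyperplane of ${\rm lin}\,F$ at distance $1$ from $o$. There is exactly one number $\Lambda=\Lambda(F,p)>0$ for which
\begin{equation}\label{1.1}
\det(-\nabla^2\varphi)=\Lambda\,p\,\varphi^{m-1}\ \mbox{ in }\rel P,\qquad\varphi=0\ \mbox{ on the boundary of }P,
\end{equation}
has a non-zero continuous concave solution in the sense of Aleksandrov. This Monge--Amp\`ere eigenvalue was introduced by Lions \cite{Lio85}; for general convex domains and weights see \cite{Le18} and \cite[Thms.~1.4, 1.5]{LZ25}. The number $\Lambda(\widehat F,q)$ is defined in the same way. We write $\asymp$ for inequalities in both directions up to positive constant factors.

\begin{theorem}\label{T5}
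Let $C$ be polyhedral, and let $v$ be a unit vector in the relative interior of a proper face $F$ of dimension $m$.

\noindent{\rm (a)} Assume {\rm (A)}. Then $K$ meets the ray through $v$ if and only if $m>n/2$. If $m<n/2$, then $\rho_K(v+te)\asymp1/t$ for $0<t\le1$. If $n=2k+1$ and $C_k$ is the union of the $k$-dimensional faces of $C$, then
$$1/\rho_K(x)\asymp\dist(x,C_k)\quad\mbox{for }x\in C\setminus\{o\}.$$

\noindent{\rm (b)} Assume {\rm (B)} and $n=2m\ge4$. Then
$$\lim_{t\to0}\frac{\log\rho_K(v+te)}{\log(1/t)}=\gamma_F:=\frac{\Lambda(F,p)^{1/m}}{\Lambda(F,p)^{1/m}+\Lambda(\widehat F,q)^{1/m}}.$$
\end{theorem}

In odd dimensions, therefore, $K$ lies between two dilates of the set of points of $C$ at distance at least $1$ from the middle skeleton. In even dimensions, the exponent at a middle face is constant along that face and depends on the densities on all of $F$ and $\widehat F$. For example, if $n=4$ and $p$ is constant on the sphere, then (\ref{1.1}) gives $\Lambda(F,p)=(\pi^2/\vartheta^2-1)/p$, where $\vartheta$ is the angle of $F$.

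We add some remarks on related work. For the positive orthant, the transport problem also arises in portfolio theory \cite{PW16}, and Khan and Zhang \cite{KZ20} proved regularity for measures on suitably convex subdomains. Our proof of Theorem \ref{T2} adapts the idea of comparing the volumes of sections of a potential and of its dual. For the quadratic cost, this goes back to Caffarelli \cite{Caf92}; see also \cite{CT25} and, for unbounded domains, \cite{CF19,FJ23}. A threshold at half the dimension occurs in Caffarelli's theorem on degenerate solutions \cite{Caf93} and, closest to the first assertion of Theorem \ref{T5}(a), in Nie's results \cite{Nie26} on finite slopes of solutions of Monge--Amp\`ere equations at the faces of polytopes. Contact with a boundary has also been studied for translating solutions of the Gauss curvature flow \cite{Urb98,CDL21}. In our problem no boundary values are prescribed, and it is part of the question where $1/\rho_K$ vanishes.

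After some preparations, Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{sec3}--\ref{sec6}, in this order. Theorem \ref{T5}(a) is proved in Section \ref{sec5}, and Theorem \ref{T5}(b) in Section \ref{sec7}.

\section{Preparations on pseudo-cones}\label{sec2}

We write $d=n-1$ and $[x,y]=-\langle x,y\rangle$, so that $[x,y]\ge0$ on $C\times\Co$. The letter $c$ denotes positive constants, which may change from one occurrence to the next.

Let $K$ be a $C$-pseudo-cone. Its copolar set $K^*=\{y:[x,y]\ge1\ \forall x\in K\}$ is a $\Co$-pseudo-cone, and $K^{**}=K$; see \cite{XLL23}. We work with the functions
$$f(x)=f_K(x)=\inf_{y\in K^*}[x,y]\quad(x\in C),\qquad g(y)=g_K(y)=\inf_{x\in K}[x,y]\quad(y\in\Co).$$
Thus $f=1/\rho_K$, and $-g=h_K$ is the support function of $K$. Both $f$ and $g$ are nonnegative, concave, upper semicontinuous, homogeneous of degree one, bounded on bounded sets, and positive in the interior of their domains. We have
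$$f(x+z)\ge f(x)+f(z),\qquad f(x)=\lim_{t\downarrow0}f(x+te),\qquad f(x)g(y)\le[x,y],$$
and
\begin{equation}\label{2.1}
K=\{x\in C:f(x)\ge1\}=\{x\in\R^n:[x,y]\ge g(y)\ \forall y\in\inn\Co\}.
\end{equation}
Corresponding statements hold for $g$ and $K^*$.

We call $x\in C$ and $y\in\Co$ {\em partners} if $f(x)g(y)=[x,y]>0$. This means that $y$ is an outer normal vector of $K$ at $x/f(x)$ whose supporting hyperplane misses $o$. If also $f(x)=g(y)=1$, then $(x,y)$ is a {\em crucial pair}, in the terminology used in \cite{Sch24}. Equivalently, $x\in K$, $y\in K^*$ and $[x,y]=1$.

If $f(x)>0$, the partners $y$ of $x$ with $g(y)=1$ are the negatives of the supergradients of $f$ at $x$. Hence every $x\in\inn C$ has a partner $y$. It is unique up to a positive factor if and only if $f$ is differentiable at $x$, and then
\begin{equation}\label{2.2}
\nabla f(x)=-\frac{y}{g(y)},\qquad\nabla\log f(x)=-\frac{y}{[x,y]}.
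\end{equation}
The same holds for $g$.

The set $\omega_K$ of points of $\Omega_\Co$ at which $g$ is not differentiable has Hausdorff dimension at most $n-2$ (cf.\ \cite[Thm.~2.2.5]{Sch14}), and so has $\partial\Omega_\Co$. For $u\in\Omega_\Co\setminus\omega_K$, let $\alpha_K^*(u)\in\cl\Omega_C$ be the partner of $u$ of unit length. Such a vector $u$ belongs to ${\boldsymbol\alpha}_K(\eta)$ if and only if $\alpha_K^*(u)\in\eta$. So, for $\lambda$ as in Theorem \ref{T1} (and completed), $\lambda(K,\cdot)$ is the image of $\lambda$ under $\alpha_K^*$.

If $\lambda(K,\cdot)=\mu$, the image of $\lambda$ under $u\mapsto(\alpha_K^*(u),u)$ has marginals $\mu$ and $\lambda$ and is concentrated on pairs of partners. Writing $\mu(S)$ for $\mu(S\cap\Sn)$, we get for Borel cones $S\subseteq C$ and $S'\subseteq\Co$ that
\begin{equation}\label{2.3}
\mu(S)\le\lambda(S')\quad\mbox{if all partners of points of $S$ lie in $S'$},
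\end{equation}
and likewise with the roles interchanged. Under (A) or (B), the situation is symmetric in $(C,K,f,\mu,p)$ and $(\Co,K^*,g,\lambda,q)$, with $-e$ in place of $e$. We use this without further comment.

The sections
$$D=\{x\in\inn C:\langle x,e\rangle=1\},\qquad D^\circ=\{y\in\inn\Co:[e,y]=1\}$$
are bounded. Under (A), radial projection carries $\mu$ and $\lambda$ to the measures with densities $p$ and $q$ on $D$ and $D^\circ$. For a cone $S$ in $C$ or $\Co$, we denote by $\vol S$ the $d$-dimensional volume of its intersection with $D$ or $D^\circ$. This is comparable to $\mu(S)$ or $\lambda(S)$, respectively.

We need two standard estimates.

\begin{lemma}\label{L1}
{\rm (a)} If $E\subset\R^d$ is bounded and convex, $h>0$, and $\ell$ is an affine function with $|\ell|\le h$ on $E$, then
$$\vol{\rm conv}(E\cup\{z\})\ge\frac{|\ell(z)|-h}{2dh}\,\vol E\quad\mbox{for }z\in\R^d.$$
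{\rm (b)} If $w$ is convex on a bounded open convex set $S\subset\R^d$, with $0\le w\le h$ and $\det\nabla^2w\ge b>0$ in the sense of Aleksandrov, then $b\,(\vol S)^2\le c\,h^d$, where $c$ depends only on $d$.
\end{lemma}

\begin{proof}
(a) We may assume that $\|\nabla\ell\|=1$. Some level set of $\ell$ in $E$ has $(d-1)$-dimensional volume at least $\vol E/(2h)$. Take the pyramid over it with apex $z$.

(b) By John's theorem, after a volume preserving affine map, $S$ contains a ball of radius $r$ with $r^d\ge c\,\vol S$. On the concentric ball of radius $r/2$, the subgradients of $w$ have norm at most $2h/r$. Hence $br^d\le c(h/r)^d$.
\end{proof}

\section{Existence and uniqueness}\label{sec3}

\begin{proof}[Proof of Theorem \ref{T1}]
The condition on the masses is necessary, since $\lambda(K,\cdot)$ is an image of $\lambda$. Suppose that it holds. Choose measures $\mu_j$ of the same mass, with compact supports in $\Omega_C$, which converge weakly to $\mu$. By \cite[Thm.~1]{Sch24}, which is our existence assertion for measures on $\Omega_C$, there are $C$-pseudo-cones $K_j$ with $\lambda(K_j,\cdot)=\mu_j$.

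We dilate $K_j$ so that $g_j=g_{K_j}$ satisfies $g_j(-e)=1$. The nonnegative concave functions $g_j$ are then locally uniformly bounded in $\inn\Co$. After passing to a subsequence, they converge there to a positive, concave, homogeneous function $g$. The right side of (\ref{2.1}) defines a $C$-pseudo-cone $K$ with $g_K=g$ in $\inn\Co$. For $\lambda$-almost all $u$, all these functions are differentiable at $u$, and then $\nabla g_j(u)\to\nabla g(u)\ne o$ by concavity. Thus $\alpha_{K_j}^*\to\alpha_K^*$ holds $\lambda$-almost everywhere. By dominated convergence, $\lambda(K_j,\cdot)\to\lambda(K,\cdot)$ weakly, and therefore $\lambda(K,\cdot)=\mu$.

Now let $K$ and $L$ be two solutions. Since $f_K\circ\alpha_K^*>0$ and $f_L\circ\alpha_L^*>0$, the quotient $a=f_K/f_L$ is positive and finite $\mu$-almost everywhere. For $v=\alpha_K^*(u)$ we have
$$f_K(v)g_K(u)=[v,u]\ge f_L(v)g_L(u),$$
and for $v=\alpha_L^*(u)$ the same holds with $K$ and $L$ interchanged. Hence
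\begin{equation}\label{3.1}
a(\alpha_K^*(u))\ge\frac{g_L(u)}{g_K(u)}\ge a(\alpha_L^*(u))\quad\mbox{for $\lambda$-almost all }u.
\end{equation}
The two outer functions have the same distribution under $\lambda$, namely that of $a$ under $\mu$. Applying $\arctan$ and integrating, we see that equality holds in (\ref{3.1}) almost everywhere. So $\alpha_K^*(u)$ is a partner of $u$ also with respect to $L$, which gives $\alpha_K^*=\alpha_L^*$ almost everywhere.

If $\lambda$ is positive on nonempty open sets, it follows from (\ref{2.2}), for $g$, that $\nabla\log g_K=\nabla\log g_L$ on a dense subset of $\inn\Co$. The gradient of a concave function is continuous on the set where it exists. Hence the two gradients agree almost everywhere with respect to Lebesgue measure. The locally Lipschitz function $\log g_K-\log g_L$ is therefore constant, and $K$ is a dilate of $L$.
\end{proof}

\section{Proof of regularity}\label{sec4}

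From now on we assume (A) and $\lambda(K,\cdot)=\mu$. For $x_0\in K$, $y_0\in K^*$ and $h>0$, we define the convex cones
\begin{align*}
S(y_0,h)&=\{x\in\inn C:[x,y_0]\le(1+h)f(x)\},\\
S^\circ(x_0,h)&=\{y\in\inn\Co:[x_0,y]\le(1+h)g(y)\}.
\end{align*}

\begin{lemma}\label{L2}
If $(x_0,y_0)$ is a crucial pair, then
$$\vol S(y_0,h)\le c\,\vol S^\circ(x_0,h/2),\qquad\vol S^\circ(x_0,h)\le c\,\vol S(y_0,h/2),$$
where $c$ depends on the pair, but not on $h$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inequality. Let $z\in S(y_0,h)$ with $f(z)=1$, and let $x=x_0+tz$ with $0<t\le1/2$. If $y$ is a partner of $x$ with $g(y)=1$, then
$$[x,y]=f(x)\le[x,y_0]\le1+t(1+h)\qquad\mbox{and}\qquad[z,y]\ge1.$$
Hence $[x_0,y]\le1+h/2$. Thus $y$ lies in $S^\circ(x_0,h/2)$ or in the $\lambda$-null set $\partial\Co$.

Since $z\in K$, we have $\langle z,e\rangle\ge g(-e)>0$. Therefore the rays through the points $x$ cover the image of $S(y_0,h)\cap D$ under the homothety with centre $x_0/\langle x_0,e\rangle$ and ratio
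$$\frac{g(-e)}{2\langle x_0,e\rangle+g(-e)}.$$
This ratio does not depend on $h$, so the assertion follows from (\ref{2.3}).
\end{proof}

\begin{lemma}\label{L3}
If $x$ and $y$ are partners, then $x\in\inn C$ and $y\in\inn\Co$, and each of them determines the other up to a positive factor.
\end{lemma}

\begin{proof}
Let $y_0$ belong to a crucial pair, and put $Z=\{x\in K:[x,y_0]=1\}$. We claim that $Z$ is a single point. Being closed, convex and line-free, $Z$ has an extreme point $x_0$. Suppose that there is $x_1\in Z\setminus\{x_0\}$, and put $a=x_1-x_0$ and $x_2=(x_0+x_1)/2$.

The functions $w_i(y)=[x_i,y]-g(y)$, $i=0,1$, are nonnegative on $\Co$. On $S^\circ(x_2,h/2)$ we have $w_0+w_1\le hg$. Consequently,
$$S^\circ(x_2,h/2)\subseteq S^\circ(x_0,h),\qquad|[a,y]|\le hg(y)\le ch\quad\mbox{for }y\in S^\circ(x_2,h/2)\cap D^\circ.$$
Lemma \ref{L2}, applied to $(x_0,y_0)$ and to $(x_2,y_0)$, gives
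$$\vol S^\circ(x_0,h)\le c\,\vol S(y_0,h)\le c\,\vol S^\circ(x_2,h/2).$$
The last volume is positive, since $S^\circ(x_2,h/2)$ contains $y_0+z$ for all small $z\in\inn\Co$. By Lemma \ref{L1}(a), the bound $|[a,y]|\le ch$ now extends, with a larger constant, to all of $S^\circ(x_0,h)\cap D^\circ$. By homogeneity,
\begin{equation}\label{4.1}
|[a,y]|\le ch\|y\|\quad\mbox{for all $h>0$ and }y\in S^\circ(x_0,h).
\end{equation}

Let $z\in\inn\Co$ with $\|z\|\le1$, and let $h>w_0(z)$. The vector $y=y_0+z$ satisfies $g(y)\ge1+g(z)$, hence
$$[x_0,y]=1+[x_0,z]\le g(y)+h\le(1+h)g(y).$$
Since $[a,y_0]=0$, (\ref{4.1}) yields $|[a,z]|\le ch$. Letting $h\downarrow w_0(z)$ and using homogeneity, we get
$$|[a,z]|\le c\,([x_0,z]-g(z))\quad\mbox{for all }z\in\inn\Co.$$
By (\ref{2.1}), both points $x_0\pm a/c$ belong to $K$, and hence to $Z$. This contradicts the extremality of $x_0$ and proves the claim.

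If $y_0\in\partial\Co$, there is $z\in C\setminus\{o\}$ with $[z,y_0]=0$, and then $x_0+z\in Z$, which is impossible. The remaining assertions follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Every point of $\inn C$ or $\inn\Co$ has a partner. By Lemma \ref{L3}, $\alpha_K$ is a bijection of $\Omega_C$ onto $\Omega_\Co$, with inverse $\alpha_K^*$. Moreover, $f$ and $g$ are differentiable in the interior of their domains, and hence of class $C^1$ there. By (\ref{2.2}), $\alpha_K$ and $\alpha_K^*$ are continuous. Lemma \ref{L3} also says that a supporting hyperplane of $K$ which misses $o$ meets $K$ in at most one point, and that this point lies in $\inn C$. This proves (a).

(b) Let $(v,u)$ be a limit of points of the graph. If $[v,u]>0$, upper semicontinuity gives $f(v)g(u)\ge[v,u]$. Then $v$ and $u$ are partners, and $(v,u)$ belongs to the graph by Lemma \ref{L3}. Otherwise $(v,u)\in N(C)$.

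Conversely, represent a point of $N(C)$ by vectors $e+\xi_0\in\cl D$ and $-e+\zeta_0\in\cl D^\circ$, where $\xi_0,\zeta_0\in e^\perp$ and $\langle\xi_0,\zeta_0\rangle=1$. For $\varepsilon>0$, let $e+\xi_\varepsilon$ maximize the upper semicontinuous function
$$e+\xi\mapsto\varepsilon\log f(e+\xi)-\tfrac12\|\xi-\xi_0-\zeta_0\|^2$$
on $\cl D$. At this point, $f$ is positive and has a supergradient. By Lemma \ref{L3}, the point lies in $D$. Let $-e+\zeta_\varepsilon\in D^\circ$ be its partner. By (\ref{2.2}), $\zeta_\varepsilon$ is a positive multiple of $\xi_0+\zeta_0-\xi_\varepsilon$.

As $\varepsilon\to0$, the point $e+\xi_\varepsilon$ tends to the point of $\cl D$ nearest to $e+\xi_0+\zeta_0$, which is $e+\xi_0$. So every limit point $\zeta$ of $\zeta_\varepsilon$ is a multiple of $\zeta_0$. By the first part of the proof, $\langle\xi_0,\zeta\rangle=1$. Hence $\zeta=\zeta_0$, as required.

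(c) For $x\in D$, let $Tx\in D^\circ$ be its partner. The restriction $f|_D$ is strictly concave. By (\ref{2.2}), the gradient map of $-f|_D$ is $T$ followed by the map $y\mapsto(y+e)/g(y)$. The latter is injective and of class $C^1$ on $D^\circ$. At $y=Tx$, its Jacobian is
$$g(y)^{-n}\big(g(y)-\langle\nabla g(y),y+e\rangle\big)=g(y)^{-n}\,[e,\nabla g(y)]=\frac1{f(x)g(y)^n}.$$
Since $T$ carries $p\,\D x$ to $q\,\D y$, and since $q(-\nabla f(x))=g(Tx)^nq(Tx)$, we obtain
\begin{equation}\label{4.2}
\det\big(-\nabla^2(f|_D)\big)=\frac{p}{f\,q(-\nabla f)},\qquad\det\big(-\nabla^2(g|_{D^\circ})\big)=\frac{q}{g\,p(-\nabla g)}
\end{equation}
in the sense of Aleksandrov. Here $\nabla f$ and $\nabla g$ are gradients in $\R^n$, and the second equation follows by symmetry.

The right sides lie locally between positive constants. By Caffarelli's interior theory (see \cite{Fig17,Gut16}), a strictly convex solution of such an equation has a locally H\"older continuous gradient, and it is locally of class $C^{2,\theta}$ if the right side is locally of class $C^{0,\theta}$. If $p,q$ are locally of class $C^{0,\theta}$, the right sides of (\ref{4.2}) are thus locally H\"older continuous. Then $f,g$ are of class $C^2$, so the right sides are locally of class $C^{0,\theta}$, and $f,g$ are locally of class $C^{2,\theta}$. Higher regularity follows from the Schauder estimates.
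\end{proof}

\section{Contact with the boundary of the cone}\label{sec5}

\begin{proof}[Proof of Theorem \ref{T3}]
All constants in this proof are independent of $v$ and $t$. Put
$$V(t)=\vol\{y\in D^\circ:[v,y]\le t\}.$$
The affine function $[v,\cdot]$ is nonnegative on $\cl D^\circ$ and has a zero there. Hence $V(st)\le s^dV(t)$ for $s\ge1$. It follows that $\Theta(v,t)\asymp t^{-n}V(t)^2$.

Let $y_t\in D^\circ$ be the partner of $v+te$. By (\ref{2.2}),
\begin{equation}\label{5.1}
a=a(t):=t\,\frac{\D}{\D t}\log f(v+te)=\frac{t}{t+[v,y_t]}\in(0,1].
\end{equation}
We shall prove that
\begin{equation}\label{5.2}
a^{2n}\le c\,\Theta(v,t)\qquad\mbox{and}\qquad f(v+te)^n\min\{1,\Theta(v,t)\}\le c\,a.
\end{equation}
Since $f(v+e)\ge f(e)$, integrating the first estimate gives the upper bound of the theorem. Since $\frac{\D}{\D t}\rho_K(v+te)^n=-na\,f(v+te)^{-n}/t$, integrating the second gives the lower bound.

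For the first estimate, put $x=v+\frac t2e$ and
$$M=\{z\in\R^n:x\pm z\in C\},\qquad Y=\{y\in\Co:[x,y]\le1\}.$$
The polar body of $M$ is ${\rm conv}(Y\cup-Y)$, which is contained in $Y-Y$. The volume product of a symmetric convex body is bounded below, and the volume of $Y-Y$ is at most $c\,{\rm vol}_nY$. Thus ${\rm vol}_nM\cdot{\rm vol}_nY\ge c$. Splitting $D^\circ$ dyadically according to the values of $[v,\cdot]$ and using $V(2^jt)\le2^{jd}V(t)$, we find that
\begin{equation}\label{5.3}
{\rm vol}_nY=\frac1n\int_{D^\circ}\Big([v,y]+\frac t2\Big)^{-n}\D y\asymp t^{-n}V(t).
\end{equation}
Hence ${\rm vol}_nM\ge c\,t^n/V(t)$.

Let $\tau=a/16$ and $z\in\tau M$. For $x'\in x+C$ we have $\tau x'\pm z\in C$, and so
$$(1-\tau)f(x')\le f(x'+z)\le(1+\tau)f(x').$$
By concavity, $\log f(x+\frac t2e)-\log f(x)\ge a/2$. Therefore,
$$\log f(x+z+\tfrac t2e)-\log f(x+z)\ge\frac a2-3\tau\ge\frac a4.$$
Let $y\in D^\circ$ be the partner of $x+z$. Concavity and (\ref{2.2}) now give $[x+z,y]\le2t/a$. On the other hand, $[x+z,y]\ge(1-\tau)[x,y]\ge[v,y]/2$. Thus $[v,y]\le4t/a$.

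The set $x+\tau M$ is contained in $\{\langle\cdot,e\rangle\le3\}$, so the cone spanned by it has $\mu$-measure at least $c\,\tau^n{\rm vol}_nM$. By (\ref{2.3}),
$$a^n\,{\rm vol}_nM\le c\,V(4t/a)\le c\,a^{-d}V(t).$$
Since $a\le1$, this proves the first estimate in (\ref{5.2}).

For the second estimate, put $x=v+te$. As $f(x)$ is bounded, we may assume that $a\le1/4$. Let
$$S={\rm conv}\big(\{y\in D^\circ:[v,y]\le t\}\cup\{y_t\}\big).$$
By (\ref{5.1}), $[v,y_t]=t/a-t$, so Lemma \ref{L1}(a) gives $\vol S\ge c\,V(t)/a$. The convex function $w(y)=[x,y]-f(x)g(y)$ on $D^\circ$ is nonnegative, vanishes at $y_t$, and is at most $2t$ where $[v,y]\le t$. Hence $0\le w\le2t$ on $S$. Also $f(x)g(y)\le[x,y]\le t/a$ on $S$.

Since $-\nabla g(y)\in K$ is bounded away from $o$, the function $p(-\nabla g)$ is bounded above. So (\ref{4.2}) yields
$$\det\nabla^2w\ge c\,f(x)^d/g\ge c\,f(x)^na/t\quad\mbox{in the interior of }S.$$
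By Lemma \ref{L1}(b), $f(x)^n(a/t)(V(t)/a)^2\le c\,t^d$. This is the second estimate in (\ref{5.2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}{\rm (a)}]
On the polytope $\cl D^\circ$, the function $[v,\cdot]$ is comparable to the distance from the face $\widehat F\cap\cl D^\circ$, which has codimension $m$. Hence $V(t)\asymp t^m$ and $\Theta(v,t)\asymp t^{2m-n}$, with constants depending on $v$. By Theorem \ref{T3}, $f(v)>0$ if and only if $m>n/2$.

Let $m<n/2$ and $y_F\in\rel\widehat F$. Since $\dim\widehat F>n/2$, the result just proved, applied to $K^*$, gives $g(y_F)>0$. The linear function $[\cdot,y_F]$ vanishes on $F$, so that
\begin{equation}\label{5.4}
f(x)\le[x,y_F]/g(y_F)\le c\,\dist(x,F)\quad\mbox{for }x\in C.
\end{equation}
Together with $f(v+te)\ge tf(e)$, this shows that $f(v+te)\asymp t$.

Finally, let $n=2k+1$. By (\ref{5.4}), $f(x)\le c\,\dist(x,C_k)$. Choose a point $b_G$ in the relative interior of each face $G\ne\{o\}$ of $C$. Every $x\in C$ can be written as $x=\sum_{i=1}^nt_ib_{G_i}$, with $t_i\ge0$ and faces $G_1\subset\dots\subset G_n=C$, where $\dim G_i=i$. We have $f(b_{G_i})>0$ for $i>k$, and there are only finitely many faces. Hence
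$$f(x)\ge\sum_{i>k}t_if(b_{G_i})\ge c\sum_{i>k}t_i\ge c\,\dist(x,G_k)\ge c\,\dist(x,C_k).\qedhere$$
\end{proof}

As a non-polyhedral example, let $C$ be the cone of positive semidefinite real $N\times N$ matrices, so that $n=N(N+1)/2$. The volume in (\ref{5.3}) is a constant multiple of $(\det x)^{-(N+1)/2}$. For $v$ of rank $r$, this gives $\Theta(v,t)\asymp t^{(N+1)(r-N/2)}$. So $K$ contains a multiple of $v$ if and only if $r>N/2$.

\section{The growth at normal points}\label{sec6}

In the last two sections we assume (B). We construct only lower barriers for $f$. Upper bounds will follow from lower bounds for $g$, since for $(v,u)\in N(C)$ and $0<t\le1$ we have
\begin{equation}\label{6.1}
f(v+te)\,g(u-te)\le[v+te,u-te]\le3t.
\end{equation}

Let $G$ be positive, homogeneous of degree one and of class $C^2$ on an open cone in a Euclidean space. If $H=\{\langle\cdot,w\rangle=1\}$ with a unit vector $w$, then
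\begin{equation}\label{6.2}
\det(-\nabla^2\log G)=\det\big(-\nabla^2(G|_H)/G\big)\quad\mbox{at the points of }H.
\end{equation}
Indeed, consider the unimodular basis formed by $x\in H$ and an orthonormal basis of $w^\perp$. In this basis, $-\nabla^2\log G(x)$ has the matrix
$$\begin{pmatrix}1&b^\top\\ b&B+bb^\top\end{pmatrix},\qquad b=\frac{\nabla(G|_H)}G,\qquad B=-\frac{\nabla^2(G|_H)}G.$$

\begin{lemma}\label{L4}
Let $G$ be as above, on an open subcone of $\inn C$. If $f/G$ has a local minimum at $x$, then $\nabla^2G(x)\le0$, the vector $y=-\nabla\log G(x)$ is a partner of $x$, and
$$\det(-\nabla^2\log G(x))\,q(y)\ge p(x).$$
\end{lemma}

\begin{proof}
We may assume that $x\in D$ and $G(x)=f(x)$. Then $G$ touches the concave $C^1$ function $f$ from below at $x$, which gives the first two assertions. The right side of the first equation in (\ref{4.2}) is continuous, so $f|_D$ is also a viscosity solution \cite[Sect.~1.3]{Gut16}. Hence, at $x$,
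$$\det(-\nabla^2(G|_D))\ge\frac{p}{G\,q(-\nabla G)}.$$
Now use (\ref{6.2}) and the homogeneity of $q$.
\end{proof}

\begin{lemma}\label{L5}
Let $(v,u)\in N(C)$, and let $A$ be positive definite on $\{u,v\}^\perp$. Suppose that $v+\xi-su\in C$ for all small $(\xi,s)$ with $s\ge\frac12\langle A\xi,\xi\rangle$. If $0<\beta<1$ and
$$\frac\beta{1-\beta}>\frac{q(u)\det A}{p(v)},$$
then $f(v+te)\ge c\,t^\beta$ for $0<t\le1$.
\end{lemma}

\begin{proof}
The hypothesis implies that $u$ is the only outer unit normal vector of $C$ at $v$. By Theorem \ref{T2}(b), $\alpha_K(x/\|x\|)\to u$ as $x\to v$ in $\inn C$.

We use $(\xi,s)$ as coordinates in the hyperplane $H=\{\langle\cdot,v\rangle=1\}$. For small numbers $0<\tau\le\delta_0\le r^2$, put
$$\delta=s-\tfrac12\langle A\xi,\xi\rangle-\tau,\qquad\eta=(r^2-\|\xi\|^2)^2,\qquad U_\tau=\{\|\xi\|<r,\ 0<\delta<\delta_0\}.$$
The closure of $U_\tau$ is a compact subset of $\inn C$. Let $G_\tau=\delta^\beta\eta$ on $U_\tau$, extended homogeneously. We claim that $r$ and $\delta_0$ can be chosen, independently of $\tau$, so that $f/G_\tau$ has no local minimum in $U_\tau$.

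Suppose that $x$ is such a minimum. By Lemma \ref{L4}, the form $-\nabla^2(G_\tau|_H)/G_\tau$ is positive semidefinite at $x$. In the unimodular basis $\partial_s$, $\partial_{\xi_i}+(A\xi)_i\partial_s$, its diagonal blocks are
$$\frac{\beta(1-\beta)}{\delta^2}\qquad\mbox{and}\qquad\frac\beta\delta A-\frac{\nabla^2\eta}\eta.$$
For $n\ge3$, the function
$$\frac{{\rm tr}(A^{-1}\nabla^2\eta)}\eta=\frac{8\langle A^{-1}\xi,\xi\rangle-4(r^2-\|\xi\|^2)\,{\rm tr}\,A^{-1}}{(r^2-\|\xi\|^2)^2}$$
is positive near $\|\xi\|=r$, and hence bounded below on $\{\|\xi\|<r\}$. The determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. With (\ref{6.2}) and the inequality between the arithmetic and geometric means, we get
$$\det(-\nabla^2\log G_\tau(x))\le(1-\beta)\beta^{n-1}\delta^{-n}(1+c_r\delta)^{n-2}\det A,$$
where $c_r$ does not depend on $\delta_0$ or $\tau$.

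The vector $y=-\nabla\log G_\tau(x)$ satisfies $\|y\|\ge\langle y,u\rangle=\beta/\delta$. Therefore $q(y)\le(\delta/\beta)^nq(\alpha_K(x/\|x\|))$, and Lemma \ref{L4} gives
$$p(x)\le\frac{1-\beta}\beta\,(1+c_r\delta_0)^{n-2}\,q(\alpha_K(x/\|x\|))\det A.$$
This contradicts the choice of $\beta$ if first $r$ and then $\delta_0$ is chosen small enough. The claim follows.

Since $G_\tau$ vanishes where $\delta=0$ or $\|\xi\|=r$, the minimum of $f/G_\tau$ over $\cl U_\tau$ is attained where $\delta=\delta_0$. These points lie in a compact subset of $\inn C$ which does not depend on $\tau$. Thus $f\ge c\,G_\tau$ on $U_\tau$, with $c$ independent of $\tau$. Letting $\tau\to0$, we obtain $f(v-su)\ge c\,s^\beta$ for $0<s<\delta_0$. Finally, $e+\varepsilon u\in C$ for small $\varepsilon>0$, and then $f(v+te)\ge f(v-\varepsilon tu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $A$ be as in the definition of a normal point. Lemma \ref{L5} applies to $A+\varepsilon I$ for every $\varepsilon>0$. Hence
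\begin{equation}\label{6.3}
f(v+te)\ge c\,t^\beta\quad\mbox{for every }\beta\in(\gamma(v),1).
\end{equation}
Since $f(v+te)$ is bounded above, this completes the proof if $\kappa(v)=0$.

Let $\kappa(v)>0$, and put $A'=(1-\varepsilon)A$. We show that $y=u+\zeta-s'v$ lies in $\Co$ if $\zeta\in\{u,v\}^\perp$ and $s'$ are small and $s'\ge\frac12\langle(A')^{-1}\zeta,\zeta\rangle$. If $x=v+\xi-su\in C$ lies in a suitable neighbourhood of $v$, then $s\ge\frac12\langle A'\xi,\xi\rangle$, and so
$$[x,y]=s+s'-\langle\xi,\zeta\rangle\ge0.$$
The face $C\cap u^\perp$ is the ray through $v$. Hence, for unit vectors $x\in C$ outside a neighbourhood of $v$, we have $[x,u]\ge c$, and therefore $[x,y]>0$ for $y$ near $u$.

We can thus apply Lemma \ref{L5} to $K^*$ at $(u,v)$, with the matrix $(A')^{-1}$. Letting $\varepsilon\to0$, we find that $g(u-te)\ge c\,t^{\beta'}$ whenever $0<\beta'<1$ and $\beta'/(1-\beta')>p(v)/(\kappa(v)q(u))$, that is, for every $\beta'\in(1-\gamma(v),1)$. By (\ref{6.1}), $f(v+te)\le c\,t^{1-\beta'}$. Together with (\ref{6.3}), this proves the theorem.
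\end{proof}

\begin{corollary}\label{C1}
Assume {\rm (B)} and $n\ge3$, and let $\partial\Omega_C$ be of class $C^2$ with $\kappa>0$. Then $K\subset\inn C$, all outer unit normal vectors of $K$ belong to $\Omega_\Co$, and $h_K=0$ on $\partial\Co$. If $\gamma$ is not constant, then $\alpha_K$ is not Lipschitz continuous on $\Omega_C$.
\end{corollary}

\begin{proof}
We have $0<\gamma<1$ everywhere. By Theorem \ref{T4} and (\ref{6.1}), $f=0$ on $\partial C$ and $g=0$ on $\partial\Co$. With Theorem \ref{T2}(a), this gives the first assertions.

Suppose that $\alpha_K$ is Lipschitz continuous. Let $v(s)$ be a $C^1$ curve in $\partial\Omega_C$, and let $u(s)$ be the outer unit normal vector of $C$ at $v(s)$. By Theorem \ref{T2}(b), the unit partner $y$ of $v(s)+te$ satisfies $\|y-u(s)\|\le ct$. Since $[v'(s),u(s)]=0$ and $[v(s)+te,y]\ge ct$, it follows from (\ref{2.2}) that $\partial_s\log f(v(s)+te)$ is bounded uniformly in $t$. By Theorem \ref{T4}, $\gamma$ is constant along the curve. As $\partial\Omega_C$ is connected, $\gamma$ is constant.
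\end{proof}

\section{The faces of middle dimension}\label{sec7}

Let $C$ be polyhedral, $n=2m\ge4$, and let $F$ be a face of dimension $m$. Then $\R^n$ is the orthogonal sum of $E={\rm lin}\,F$ and $\widehat E={\rm lin}\,\widehat F$. We extend $p|_F$ to $E\setminus\{o\}$ and $q|_{\widehat F}$ to $\widehat E\setminus\{o\}$, as positive continuous functions which are homogeneous of degree $-n$. Let $P=F\cap\{\langle\cdot,w\rangle=1\}$, with a unit vector $w\in E$, be the section used in (\ref{1.1}).

\begin{lemma}\label{L6}
For $0<\varepsilon<1$, there are pointed closed convex cones $F^-,F^+\subset E$, arbitrarily close to $F$, with $F^-\setminus\{o\}\subset\rel F$ and $F\setminus\{o\}\subset\rel F^+$, and continuous concave functions $\varphi^\pm$ on $F^\pm$ with the following properties. They are homogeneous of degree one and vanish on the relative boundary. In $\rel F^\pm$ they are positive, of class $C^2$, and satisfy
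$$1-\varepsilon\le\frac{\det(-\nabla^2\log\varphi^\pm)}{\Lambda(F,p)\,p}\le1+\varepsilon.$$
\end{lemma}

\begin{proof}
Approximate $p$ uniformly on $P$ by a smooth function $\tilde p$, and let $\tilde\varphi$ solve (\ref{1.1}) for $\tilde p$, with eigenvalue $\tilde\Lambda$. Because of its zero boundary values, $\tilde\varphi$ is strictly concave and of class $C^2$ in $\rel P$, by Caffarelli's theorems (see \cite{Fig17,Gut16}).

Transplant $\tilde\varphi$ by two homotheties about a point of $\rel P$, with ratios slightly smaller and slightly larger than $1$. This gives functions $\varphi^-$ and $\varphi^+$ on sets $P^-\subset P\subset P^+$, with
$$\det(-\nabla^2\varphi^\pm)=(1+o(1))\,\tilde\Lambda\,p\,(\varphi^\pm)^{m-1}.$$
Here $o(1)$ tends to zero uniformly as $\tilde p\to p$ and the ratios tend to $1$.

Let $\varphi$ solve (\ref{1.1}) for $p$. Then $\varphi/\varphi^-$ has a minimum in $\rel P^-$, and $\varphi/\varphi^+$ has a maximum in $\rel P$. Since $\varphi$ is a viscosity solution, comparing the equations at these two points gives $\tilde\Lambda=(1+o(1))\Lambda(F,p)$. It remains to extend $\varphi^\pm$ homogeneously to the cones $F^\pm$ over $P^\pm$ and to use (\ref{6.2}) in $E$.
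\end{proof}

\begin{lemma}\label{L7}
If $v\in\rel F$ is a unit vector and $\gamma_F<\beta<1$, then $f(v+te)\ge c\,t^\beta$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Since $\beta>\gamma_F$, we can choose $\varepsilon>0$ with
\begin{equation}\label{7.1}
\Big(\frac{1-\beta}\beta\Big)^m\,\frac{(1+\varepsilon)\Lambda(F,p)}{(1-\varepsilon)\Lambda(\widehat F,q)}<1.
\end{equation}
Let $\varphi=\varphi^-$ and $F^-$ be given by Lemma \ref{L6}, with $v\in\rel F^-$, and put $P^-=F^-\cap P$. Let $\psi$ be the function on the larger cone $\widehat F^+$ which the same lemma provides for $(\widehat F,q)$. Define
$$B=\{z\in\widehat E:[z,y]\ge0\ \forall y\in\widehat F^+\},$$
$$X(z)=\inf_{y\in\rel\widehat F^+}\big([z,y]-\log\psi(y)\big)\quad\mbox{for }z\in\widehat E.$$
The function $X$ is concave and upper semicontinuous. It is finite in $\rel B$, it equals $-\infty$ at $o$ and outside $B$, and $X(sz)=X(z)+\log s$ for $s>0$.

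The function $\log\psi$ has a negative definite Hessian and tends to $-\infty$ at the boundary of $\widehat F^+$. So it is of Legendre type, and by \cite[Thms.~26.1, 26.5]{Roc70} the same holds for its conjugate $X$. In particular, $X$ has supergradients only at points of $\rel B$. For $z\in\rel B$, the vector $\hat y=-\nabla X(z)$ lies in $\rel\widehat F^+$, and $\nabla^2X(z)=(\nabla^2\log\psi(\hat y))^{-1}$. Hence
\begin{equation}\label{7.2}
\det(-\nabla^2X(z))\le\frac1{(1-\varepsilon)\Lambda(\widehat F,q)\,q(\hat y)}.
\end{equation}

We observe that $x+z\in\inn C$ if $x\in P^-$ and $z\in B\setminus\{o\}$ is small. Indeed, let $y$ span one of the finitely many extreme rays of $\Co$. If $y\in\widehat F$, then $[x+z,y]=[z,y]>0$. Otherwise, $[x,y]$ is bounded away from zero on $P^-$.

Fix $b\in\rel B$. For $0<\tau\le r$ with $r$ small, the set
$$U_\tau=\{x+z+\tau b:x\in P^-,\ z\in B,\ \|z\|\le r\}$$
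is therefore a compact subset of $\inn C$. For $x\in F^-$ and $z\in\widehat E$, put
$$G(x+z)=\varphi(x)^{1-\beta}\exp(\beta X(z)),\qquad G_\tau(x+z)=G(x+z-\tau\langle x,w\rangle b).$$
Then $G_\tau$ is homogeneous of degree one and upper semicontinuous. So $G_\tau/f$ attains a positive maximum over $U_\tau$, at a point $x^*=x+z+\tau b$ with $x\in\rel P^-$. We claim that $\|z\|=r$, provided that $r$ is small enough, independently of $\tau$.

Suppose that $\|z\|<r$. Then the function $z'\mapsto\beta X(z')-\log f(x+z'+\tau b)$ has a local maximum at $z$. Since $f$ is differentiable, $X$ has a supergradient at $z$, and thus $z\in\rel B$. Consequently, $G_\tau$ is of class $C^2$ near $x^*$, and Lemma \ref{L4} applies.

The function $G_\tau$ arises from $G$ by a unimodular shear. Hence, by Lemma \ref{L6} and (\ref{7.2}),
$$\det(-\nabla^2\log G_\tau(x^*))\le(1-\beta)^m\beta^m\,\frac{(1+\varepsilon)\Lambda(F,p)\,p(x)}{(1-\varepsilon)\Lambda(\widehat F,q)\,q(\hat y)}.$$
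The partner $y=-\nabla\log G_\tau(x^*)$ of $x^*$ has the component $\beta\hat y$ in $\widehat E$. As $r\to0$, the point $x^*$ approaches the compact set $P^-\subset\rel F$, along which the normal cone of $C$ is $\widehat F$. By Theorem \ref{T2}(b), the distance of $y/\|y\|$ from $\widehat F$ tends to zero, uniformly in $\tau$. Therefore,
$$q(y)=(1+o(1))\,q(\beta\hat y)=(1+o(1))\,\beta^{-2m}q(\hat y),\qquad p(x^*)=(1+o(1))\,p(x).$$
For small $r$, the inequality of Lemma \ref{L4} now contradicts (\ref{7.1}). This proves the claim.

Fix such an $r$. The points $x+z+\tau b$ with $x\in P^-$, $z\in B$, $\|z\|=r$ and $0\le\tau\le r$ form a compact subset of $\inn C$. Hence $f\ge c\,G_\tau$ on $U_\tau$, with $c$ independent of $\tau$. Letting $\tau\to0$ and using homogeneity, we get $f(v+sb)\ge c\,s^\beta$ for small $s>0$. Since $e-\delta b\in C$ for small $\delta>0$, we have $f(v+te)\ge f(v+\delta tb)$, and the assertion follows.
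\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}{\rm (b)}]
Let $u\in\rel\widehat F$ be a unit vector. Lemma \ref{L7}, applied to $K^*$ and $\widehat F$, gives $g(u-te)\ge c\,t^{\beta'}$ for every $\beta'\in(1-\gamma_F,1)$. By (\ref{6.1}) and Lemma \ref{L7},
$$c\,t^\beta\le f(v+te)\le c'\,t^{1-\beta'}\quad\mbox{for }0<t\le1.$$
Here $\beta$ and $1-\beta'$ can be taken arbitrarily close to $\gamma_F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale42} A.~D.~Aleksandrov, Existence and uniqueness of a convex surface with a given integral curvature. {\em C. R. (Doklady) Acad. Sci. URSS} {\bf 35} (1942), 131--134.

\bibitem{Ber16} J.~Bertrand, Prescription of Gauss curvature using optimal mass transport. {\em Geom. Dedicata} {\bf 183} (2016), 81--99.

\bibitem{BLYZZ20} K.~J.~B\"or\"oczky, E.~Lutwak, D.~Yang, G.~Zhang, Y.~Zhao, The Gauss image problem. {\em Comm. Pure Appl. Math.} {\bf 73} (2020), 1406--1452.

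\bibitem{Caf92} L.~A.~Caffarelli, Boundary regularity of maps with convex potentials. {\em Comm. Pure Appl. Math.} {\bf 45} (1992), 1141--1151.

\bibitem{Caf93} L.~A.~Caffarelli, A note on the degeneracy of convex solutions to Monge Amp\`ere equation. {\em Comm. Partial Differential Equations} {\bf 18} (1993), 1213--1217.

\bibitem{Caf96} L.~A.~Caffarelli, Boundary regularity of maps with convex potentials, II. {\em Ann. of Math.} {\bf 144} (1996), 453--496.

\bibitem{CDL21} K.~Choi, P.~Daskalopoulos, K.-A.~Lee, Translating solutions to the Gauss curvature flow with flat sides. {\em Anal. PDE} {\bf 14} (2021), 595--616.

\bibitem{CT25} T.~C.~Collins, F.~Tong, Boundary regularity of optimal transport maps on convex domains. arXiv:2507.05395.

\bibitem{CF19} D.~Cordero-Erausquin, A.~Figalli, Regularity of monotone transport maps between unbounded domains. arXiv:1902.07621.

\bibitem{Fig17} A.~Figalli, {\em The Monge--Amp\`ere Equation and Its Applications.} European Mathematical Society, Z\"urich, 2017.

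\bibitem{FJ23} A.~Figalli, Y.~Jhaveri, Regularity properties of monotone measure-preserving maps. arXiv:2305.09001.

\bibitem{FKM13} A.~Figalli, Y.-H.~Kim, R.~J.~McCann, H\"older continuity and injectivity of optimal maps. {\em Arch. Ration. Mech. Anal.} {\bf 209} (2013), 747--795.

\bibitem{Gut16} C.~E.~Guti\'errez, {\em The Monge--Amp\`ere Equation.} 2nd edn., Birkh\"auser, 2016.

\bibitem{KZ20} G.~Khan, J.~Zhang, On the K\"ahler geometry of certain optimal transport problems. arXiv:1812.00032.

\bibitem{Le18} N.~Q.~Le, The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains. arXiv:1701.05165.

\bibitem{LYZ24} N.~Li, D.~Ye, B.~Zhu, The dual Minkowski problem for unbounded closed convex sets. {\em Math. Ann.} {\bf 388} (2024), 2001--2039.

\bibitem{Lio85} P.-L.~Lions, Two remarks on Monge--Amp\`ere equations. {\em Ann. Mat. Pura Appl.} {\bf 142} (1985), 263--275.

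\bibitem{LZ25} C.~H.~Lu, A.~Zeriahi, A new approach to the Monge--Amp\`ere eigenvalue problem. arXiv:2507.18409.

\bibitem{Nie26} X.~Nie, (In)finiteness of slopes for Monge--Amp\`ere equations at flat boundary pieces. arXiv:2610.12165.

\bibitem{Oli07} V.~Oliker, Embedding ${\mathbb S}^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on ${\mathbb S}^n$. {\em Adv. Math.} {\bf 213} (2007), 600--620.

\bibitem{PW16} S.~Pal, T.-K.~L.~Wong, The geometry of relative arbitrage. {\em Math. Financ. Econ.} {\bf 10} (2016), 263--293.

\bibitem{Roc70} R.~T.~Rockafellar, {\em Convex Analysis.} Princeton University Press, Princeton, 1970.

\bibitem{Sch14} R.~Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch24} R.~Schneider, The Gauss image problem for pseudo-cones. arXiv:2412.06005.

\bibitem{Sch25a} R.~Schneider, Pseudo-cones and measure transport. arXiv:2501.19263.

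\bibitem{Sch25b} R.~Schneider, Measure transport via pseudo-cones. arXiv:2503.10449.

\bibitem{Urb97} J.~Urbas, On the second boundary value problem for equations of Monge--Amp\`ere type. {\em J. Reine Angew. Math.} {\bf 487} (1997), 115--124.

\bibitem{Urb98} J.~Urbas, Complete noncompact self-similar solutions of Gauss curvature flows, I. Positive powers. {\em Math. Ann.} {\bf 311} (1998), 251--274.

\bibitem{XLL23} Y.~Xu, J.~Li, G.~Leng, Dualities and endomorphisms of pseudo-cones. {\em Adv. in Appl. Math.} {\bf 142} (2023), 102434.

\end{thebibliography}

\end{document}
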